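# Chordal Cayley graphs and positive definite extensions beyond amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakonyi and Timotin proved that if $G$ is amenable and the Cayley graph $\Gamma(G,S)$ is chordal, then every operator-valued positive definite function on $S$ extends to $G$. They conjectured that chordality is necessary. We prove their conjecture for all groups. We remove amenability whenever each pair of vertices has fewer than continuum many minimal separators, which settles the operator-valued extension problem for all finite subsets of all groups. We also prove an extension theorem for conformal actions on real trees. It contains the Bakonyi–Timotin theorem and gives a Krein extension theorem for every group of $C^1$ diffeomorphisms of the line.

## 1. Introduction

Groups are discrete, and $S\subset G$ is *symmetric*: $e\in S=S^{-1}$. The graph $\Gamma=\Gamma(G,S)$ has vertex set $G$, and distinct $x,y$ are adjacent when $x^{-1}y\in S$. A *clique* is a set of pairwise adjacent vertices. A graph is *chordal* if every cycle of length at least four has a chord.

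A function $\phi:S\to B(\mathcal H)$ is *positive definite* if $[\phi(x^{-1}y)]_{x,y\in C}\ge0$ for every finite clique $C$. We say that $S$ has the *extension property* if every such function, for every Hilbert space $\mathcal H$, extends to a positive definite function on $G$.

### Previous results

The general criterion known so far is the following.

**Theorem (Bakonyi–Timotin [3]).** *If $G$ is amenable and $\Gamma(G,S)$ is chordal, then $S$ has the extension property.*

Levene, Lin and Todorov [11] reproved the scalar case using Schur multipliers. For non-amenable groups, the results we know of concern particular sets in free products.

- Bakonyi and Timotin [2] treat balls in free groups.
- Klep, Levenson and McCullough [10] treat shortlex domains associated with free semigroups and with $\mathbb Z_2*\cdots*\mathbb Z_2$.
- Jindal, Klep, Levenson and McCullough [8] treat balls of even radius in free products of a free group and finite groups, allowing an arbitrary direct factor. They deduce Fejér–Riesz theorems with sharp degree bounds.

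The necessity of chordality is Conjecture 2.4 of [3], where it is supported by examples in $\mathbb Z^2$. Kakariadis, Leimbach, Todorov and van Suijlekom [9] recently reformulated the extension property in terms of operator systems.

### New results

**Theorem 1.** *Let $G$ be any group. If $\Gamma(G,S)$ has a chordless cycle of length $n\ge4$, then some finitely supported positive definite function $S\to M_n(\mathbb C)$ has no positive definite extension to $G$.*

For distinct nonadjacent vertices $x,y$, let $\operatorname{Sep}(x,y)$ be the family of inclusion-minimal subsets of $G\setminus\{x,y\}$ that meet every path from $x$ to $y$. For equal or adjacent vertices this family is empty by convention.

**Theorem 2.** *Let $G$ be any group. If $\Gamma(G,S)$ is chordal and $|\operatorname{Sep}(x,y)|<2^{\aleph_0}$ for all $x,y$, then $S$ has the extension property. In fact each positive definite function on $S$ has a unique Markov extension, in the sense of Section 4.*

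The next theorem allows continuum many separators, as in Krein's problem for an interval of $\mathbb R$.

A subgroup $\Lambda\le G$ is *co-amenable* if $\ell^\infty(G/\Lambda)$ has a $G$-invariant mean. The subgroup $\Lambda=G$ always qualifies.

Call a homeomorphism $h$ of an $\mathbb R$-tree $(T,d)$ *conformal* if there is a continuous $h':T\to(0,\infty)$ such that
$$\frac{d(hs,ht)}{d(s,t)}\longrightarrow h'(t)\qquad(s\to t),$$
uniformly for $t$ in each segment. Isometries, homotheties and $C^1$ diffeomorphisms of $\mathbb R$ are conformal. A *subtree* is a nonempty connected subset.

**Theorem 3.** *Let $\Lambda$ be a co-amenable subgroup of a group $G$. Suppose that for each finite $F\subset G$ there are an $\mathbb R$-tree with an action of $\Lambda$ by conformal maps, and open subtrees $U_x$, $x\in\Lambda F$, such that*
$$U_{hx}=hU_x\quad(h\in\Lambda),\qquad U_x\cap U_y\ne\emptyset\iff x^{-1}y\in S .$$
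*Then $S$ has the extension property.*

By Gavril's theorem [6], a finite graph is chordal exactly when it is the intersection graph of a family of subtrees of a finite tree. These subtrees can be thickened to open ones. So the case $\Lambda=\{e\}$ of Theorem 3 is exactly the Bakonyi–Timotin theorem.

**Corollary 4.** *In an arbitrary group $G$, the following sets have the extension property.*

(a) *Any $S$ for which $\Gamma(G,S)$ is chordal and has no infinite clique.*

(b) *$S=\{g:d(o,go)<R\}$, for any isometric action on an $\mathbb R$-tree, any point $o$, and any $R>0$.*

(c) *$S=\{g:gI\cap I\neq\emptyset\}$, for any action on $\mathbb R$ by $C^1$ diffeomorphisms and any nonempty open interval $I$.*

(d) *$S=q^{-1}(S_0)$, where $q:G\to Q$ is a homomorphism to an amenable group and $\Gamma(Q,S_0)$ is chordal.*

Part (b) includes the balls in the groups of [2] and [8]. It also applies to amalgamated products, HNN extensions and non-simplicial actions. Part (c) applies, for instance, to the universal cover of $SL_2(\mathbb R)$.

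**Corollary 5.** *For a finite symmetric subset $S$ of any group $G$, the following are equivalent.*

1. *$\Gamma(G,S)$ is chordal.*
2. *$S$ has the extension property.*
3. *For every $n$, each $f\in M_n(\mathbb C[G])$ that is supported in $S$ and positive in all unitary representations is a finite sum of elements $a^*a$, with each $a\in M_n(\mathbb C[G])$ supported in a clique.*

*A finitely generated group has a finite generating set with these properties if and only if it is virtually free.*

We do not decide whether chordality alone suffices for every infinite $S$ in every group.

## 2. Completions

Fix a positive definite $\phi$ on $S$, normalized so that $\|\phi(e)\|\le1$. Put $k(x,y)=\phi(x^{-1}y)$ when $x^{-1}y\in S$.

A *model* on $X\subset G$ is a family of operators $V_x:\mathcal H\to\mathcal E$, $x\in X$, into a Hilbert space, such that $V_x^*V_y=k(x,y)$ whenever $k(x,y)$ is defined. A *completion* is a positive semidefinite kernel $K$ on $G\times G$ that extends $k$. By the Kolmogorov decomposition, the completions are the kernels $V_x^*V_y$ of models on $G$. Positive definite extensions $\Phi$ of $\phi$ correspond to left-invariant completions, through $K(x,y)=\Phi(x^{-1}y)$.

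Given a model, let $E(C)$ be the closed span of the spaces $V_z\mathcal H$, $z\in C$, and let $P_C$ be the orthogonal projection onto it. The vector $P_CV_x\xi$ is determined by its inner products with these spaces. Hence
$$V_x^*P_CV_y\ \text{ depends only on the values of $K$ on } C\times(C\cup\{x,y\}).\tag{2.1}$$

Let $\mathcal K$ be the set of positive semidefinite kernels on $G$ with $K(x,x)\le1$ for all $x$. It is compact for pointwise convergence in the weak operator topology.

When $\Gamma$ is chordal, completions exist [7, 3]. We recall the argument. A finite chordal graph has a vertex $x$ whose neighbours form a clique $C$ [5]. Take a model on the other vertices, by induction, and a model $\widetilde V$ on the clique $C\cup\{x\}$. Identify their copies of $E(C)$, and set
$$V_x=P_C\widetilde V_x\oplus(1-P_C)\widetilde V_x,$$
with the second term in a new orthogonal summand. This gives models on all finite subsets of $G$. Extend their kernels by zero and take a cluster point in $\mathcal K$.

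The problem is therefore to find an *invariant* completion.

## 3. Proof of Theorem 1

Let $x_1,\dots,x_n$ be a chordless cycle. Define
$$c_{ii}=1,\qquad c_{i,i+1}=c_{i+1,i}=1\quad(i<n),\qquad c_{1n}=c_{n1}=-1.$$
Thus $c_{ij}$ is defined exactly when $x_i^{-1}x_j\in S$. For $s\in S$ put
$$\phi(s)=\sum_{i,j:\ x_i^{-1}x_j=s}c_{ij}E_{ij},$$
where the $E_{ij}$ are the matrix units.

Let $C$ be a finite clique and let $\xi_a\in\mathbb C^n$ for $a\in C$. For $g\in G$ put $J_g=\{i:gx_i\in C\}$. The equality $a^{-1}b=x_i^{-1}x_j$ holds exactly when $(a,b)=(gx_i,gx_j)$ for some $g$, which is then unique. Therefore
$$\sum_{a,b\in C}\langle\phi(a^{-1}b)\xi_b,\xi_a\rangle=\sum_{g\in G}\ \sum_{i,j\in J_g}c_{ij}\,\xi_{gx_j}(j)\,\overline{\xi_{gx_i}(i)}.$$
Each $J_g$ indexes a clique of the cycle, so it has at most two elements, and $[c_{ij}]_{i,j\in J_g}\ge0$. Hence $\phi$ is positive definite.

Suppose that $\Phi$ is a positive definite extension. Then the scalar matrix $[\langle\Phi(x_i^{-1}x_j)e_j,e_i\rangle]_{i,j}$ is positive semidefinite and extends $(c_{ij})$. It is the Gram matrix of unit vectors satisfying $w_1=w_2=\dots=w_n=-w_1$, which is impossible. ∎

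## 4. Proof of Theorem 2

A completion is *Markov* if
$$K(x,y)=V_x^*P_\Sigma V_y\qquad\text{for all }\Sigma\in\operatorname{Sep}(x,y)\tag{4.1}$$
and all $x,y$. This is the conditional independence property of Gaussian graphical models. Waghmare and Panaretos [12] studied it for kernels on infinite sets, including domains with a finite junction tree.

We show that there is exactly one Markov completion. Left translations preserve $\Gamma$ and $k$, so this completion is invariant, and the theorem follows.

### 4.1. Separators

Write $N(A)$ for the set of vertices outside $A$ that have a neighbour in $A$. A set $\Sigma$ belongs to $\operatorname{Sep}(x,y)$ exactly when $x$ and $y$ lie in different components $A_\Sigma\ni x$ and $B_\Sigma\ni y$ of $\Gamma\setminus\Sigma$, and $N(A_\Sigma)=N(B_\Sigma)=\Sigma$. We use four elementary facts about chordal graphs.

**(S1)** *Every $\Sigma\in\operatorname{Sep}(x,y)$ is a clique* [5].

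Otherwise, join two nonadjacent vertices of $\Sigma$ by shortest paths through $A_\Sigma$ and through $B_\Sigma$. Together these form a chordless cycle.

**(S2)** *Let $A,B$ be disjoint nonempty connected sets with no edge between them. Then some $\Sigma\subset N(A)$ belongs to $\operatorname{Sep}(a,b)$ for all $a\in A$ and $b\in B$.*

Take $\Sigma=N(B')$, where $B'$ is the component of $\Gamma\setminus N(A)$ containing $B$.

**(S3)** *For distinct $\Theta,\Sigma\in\operatorname{Sep}(x,y)$, write $\Theta<\Sigma$ if*
$$A_\Theta\cup(\Theta\setminus\Sigma)\subset A_\Sigma\quad\text{and}\quad B_\Sigma\cup(\Sigma\setminus\Theta)\subset B_\Theta.$$
*Then either $\Theta<\Sigma$ or $\Sigma<\Theta$. If $\Theta<\Sigma$, then $\Theta\in\operatorname{Sep}(x,z)$ for each $z$ in the nonempty set $\Sigma\setminus\Theta$.*

By minimality there is $z\in\Sigma\setminus\Theta$. Since $A_\Sigma\cup\{z\}\cup B_\Sigma$ is connected, $\Theta$ meets $A_\Sigma$ or $B_\Sigma$. Suppose it meets $A_\Sigma$. Being a clique, it misses $B_\Sigma$, so the connected set $B_\Sigma\cup(\Sigma\setminus\Theta)$ lies in $B_\Theta$. Now $\Sigma$ meets $B_\Theta$, and the same argument gives the other inclusion. The second case is symmetric.

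**(S4)** *Let $z\in\Theta\in\operatorname{Sep}(x,y)$. Every member of $\operatorname{Sep}(x,z)$ meets $A_\Theta$, misses $B_\Theta\cup\{z\}$, and belongs to $\operatorname{Sep}(x,y)$.*

It meets $A_\Theta$ because $A_\Theta\cup\{z\}$ is connected. By (S1) it misses $B_\Theta$, so $y$ and $z$ lie in the same component of its complement.

### 4.2. Rigid sets of pairs

Call a symmetric set $M\subset G\times G$ *hereditary* if it contains the domain of $k$ and
$$(x,y)\in M,\ \ \Sigma\in\operatorname{Sep}(x,y)\quad\Longrightarrow\quad\{x,y\}\times\Sigma\subset M.$$
A completion is *Markov on $M$* if (4.1) holds for all $(x,y)\in M$. For hereditary $M$, this depends only on $K|_M$, by (2.1).

Call $M$ *rigid* if it is hereditary, some completion is Markov on $M$, and all such completions agree on $M$.

The domain of $k$ is rigid. For a rigid $M$, the completions that are Markov on $M$ are those with prescribed values on $M$, so they form a nonempty compact set. Consequently the union of a chain of rigid sets is rigid. By Zorn's lemma, **fix a maximal rigid set $M$**. We must show that $M=G\times G$.

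**Lemma 6.** *If $\Sigma\in\operatorname{Sep}(x,y)$ and $\{x,y\}\times\Sigma\subset M$, then $(x,y)\in M$.*

*Proof.* Let $K$ be Markov on $M$, with model $(V_z)$ in $\mathcal E$. For each component $A$ of $\Gamma\setminus\Sigma$, let $\iota_A:\mathcal E\to\mathcal E_A$ be a unitary onto a new copy of $\mathcal E$. In $E(\Sigma)\oplus\bigoplus_A\mathcal E_A$ define
$$V'_z=V_z\quad(z\in\Sigma),\qquad V'_u=P_{N(A)}V_u\oplus\iota_A(1-P_{N(A)})V_u\quad(u\in A).$$
Put $K'(u,v)=V_u'^*V'_v$.

*We claim that $K'=K$ on $M$.* This is immediate for pairs within $\Sigma$ or within one set $A\cup N(A)$.

If $u\in A$ and $z\in\Sigma\setminus N(A)$, then $z$ is adjacent to all of $N(A)$, so $N(A)\in\operatorname{Sep}(u,z)$. The Markov property therefore gives
$$V_z^*V_u=V_z^*P_{N(A)}V_u=K'(z,u)\qquad(u\in A,\ z\in\Sigma,\ (u,z)\in M),\tag{4.2}$$
the case $z\in N(A)$ being trivial.

Finally, let $(u,v)\in M$, with $u\in A$ and $v\in B$ in different components. By symmetry, assume that $N(B)$ is not a proper subset of $N(A)$. Then $N(A)\in\operatorname{Sep}(u,v)$. Indeed, either $N(B)=N(A)$, or the component of $v$ in $\Gamma\setminus N(A)$ contains a vertex of $N(B)\setminus N(A)$, which is adjacent to all of $N(A)$. Heredity gives $N(A)\times\{v\}\subset M$. Applying (4.2) to $v$, we get $P_{N(A)}V_v=P_{N(A)}P_{N(B)}V_v$. Hence
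$$K'(u,v)=V_u^*P_{N(A)}P_{N(B)}V_v=V_u^*P_{N(A)}V_v=K(u,v).$$
This proves the claim. In particular, $K'$ is a completion that is Markov on $M$.

Now let $A$ and $B$ be the components of $x$ and $y$. Put
$$C=\{u\in A:\{u\}\times\Sigma\subset M\},\qquad D=\{v\in B:\{v\}\times\Sigma\subset M\},$$
$$M_1=M\cup(C\times D)\cup(D\times C).$$
We check that $M_1$ is hereditary and that $K'$ is Markov on it. Let $(u,v)\in C\times D$ and $\Theta\in\operatorname{Sep}(u,v)$. Note that $\Sigma\in\operatorname{Sep}(u,v)$. If $\Theta=\Sigma$, both requirements hold by construction. Otherwise, by (S3) and symmetry, assume $\Theta<\Sigma$.

For each $z\in\Sigma\setminus\Theta$ we have $\Theta\in\operatorname{Sep}(u,z)$ and $(u,z)\in M$, so $\Theta\times\{u,z\}\subset M$. It follows that $\Theta\setminus\Sigma\subset C$, and hence that $\Theta\times\{u,v\}\subset M_1$.

The Markov property for the same pairs $(u,z)$ shows that the range of $(1-P'_\Theta)V'_u$ is orthogonal to $E(\Sigma)$. This range lies in $E(\Sigma)\oplus\mathcal E_A$, hence in $\mathcal E_A$. It is therefore orthogonal to the range of $V'_v$, which is (4.1).

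By (2.1), a completion that is Markov on $M_1$ has its values on $C\times D$ determined by its values on $M$. So $M_1$ is rigid. By maximality $M_1=M$, and $(x,y)\in M$. ∎

**Lemma 7.** *If $(u,v)\notin M$, then some $\Theta\in\operatorname{Sep}(u,v)$ contains vertices $z_0,z_1$ with $(u,z_0)\notin M$ and $(z_1,v)\notin M$.*

*Proof.* Put
$$\mathcal L=\{\Sigma\in\operatorname{Sep}(u,v):\{u\}\times\Sigma\subset M\},\qquad\mathcal R=\{\Sigma\in\operatorname{Sep}(u,v):\Sigma\times\{v\}\subset M\}.$$
These families are disjoint by Lemma 6. Suppose, for a contradiction, that they cover $\operatorname{Sep}(u,v)$.

The set $A=\{u\}\cup\bigcup_{\Sigma\in\mathcal L}A_\Sigma$ is connected, and it contains neither $v$ nor a neighbour of $v$. Also $\{u\}\times N(A)\subset M$. By (S2) there is $\Sigma_1\in\mathcal L$ with $A_{\Sigma_1}\supset A_\Sigma$ for all $\Sigma\in\mathcal L$. Likewise there is $\Sigma_2\in\mathcal R$ with $B_{\Sigma_2}\supset B_\Sigma$ for all $\Sigma\in\mathcal R$. If $\Sigma_2<\Sigma_1$, then (S3) and heredity would give $\Sigma_2\in\mathcal L$. So $\Sigma_1<\Sigma_2$.

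Suppose that $a\in\Sigma_1$ and $b\in\Sigma_2$ are distinct and nonadjacent. By (S1) and (S3),
$$A_{\Sigma_1}\cup\{a\}\subset A_{\Sigma_2},\qquad B_{\Sigma_2}\cup\{b\}\subset B_{\Sigma_1}.$$
So the connected sets $A_{\Sigma_1}\cup\{a\}$ and $B_{\Sigma_2}\cup\{b\}$ are disjoint, with no edge between them. Then (S2) gives $\Theta\in\operatorname{Sep}(u,v)$ with $a\in A_\Theta$ and $b\in B_\Theta$. By the choice of $\Sigma_1$ and $\Sigma_2$, this $\Theta$ lies in neither $\mathcal L$ nor $\mathcal R$, contrary to our assumption.

Hence $\Sigma_1\cup\Sigma_2$ is a clique. For $b\in\Sigma_2\setminus\Sigma_1$ we now have $\Sigma_1\in\operatorname{Sep}(u,b)$ and $\{u,b\}\times\Sigma_1\subset M$. Lemma 6 gives $(u,b)\in M$. Thus $\Sigma_2\in\mathcal L$, a contradiction. ∎

### 4.3. Conclusion

Suppose $(x,y)\notin M$. Consider quadruples $(u,v,A,B)$ such that:

- $(u,v)\notin M$;
- $A\ni u$ and $B\ni v$ are connected;
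- every member of $\operatorname{Sep}(u,v)$ misses $A\cup B$.

Since $\operatorname{Sep}(u,v)$ is nonempty by (S2), the sets $A$ and $B$ are disjoint, with no edge between them.

Start from $(x,y,\{x\},\{y\})$. Given a quadruple, choose $\Theta,z_0,z_1$ by Lemma 7 and form two children:
$$(u,\,z_0,\,A,\,B_\Theta\cup\{z_0\}),\qquad(z_1,\,v,\,A_\Theta\cup\{z_1\},\,B).$$
By (S4), these are quadruples of the same kind, and $\operatorname{Sep}(u,z_0)$ and $\operatorname{Sep}(z_1,v)$ are disjoint subfamilies of $\operatorname{Sep}(u,v)$.

Along an infinite branch $(u_n,v_n,A_n,B_n)$ of this binary tree, the sets $A_n$ and $B_n$ increase. Applying (S2) to $\bigcup A_n$ and $\bigcup B_n$ gives a member of $\bigcap_n\operatorname{Sep}(u_n,v_n)$. Different branches give different members of $\operatorname{Sep}(x,y)$. Thus $|\operatorname{Sep}(x,y)|\ge2^{\aleph_0}$, contrary to the hypothesis. So $M=G\times G$. ∎

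## 5. Proof of Theorem 3

We transport vectors along the tree with a weak damping, in the spirit of the limiting absorption principle. At small scales the damping is strong enough to erase the choice of a model. It is also almost scale invariant, so conformal maps barely change the result.

### 5.1. Reduction

The hypothesis makes every finite induced subgraph of $\Gamma$ an intersection graph of subtrees of a finite tree. So $\Gamma$ is chordal, and models exist.

It suffices to prove the following statement. *For all finite $F\subset G$ and $\Psi\subset\Lambda$, and all $0<\eta<1$, there is $K\in\mathcal K$ such that, for $x,y\in F$,*
$$\|K(x,y)-k(x,y)\|\le\eta\quad\text{if }x^{-1}y\in S,\tag{5.1}$$
$$\|K(hx,hy)-K(x,y)\|\le\eta\quad\text{if }h\in\Psi.\tag{5.2}$$

Indeed, compactness then gives a $\Lambda$-invariant completion $K$. The completion $(x,y)\mapsto K(g^{-1}x,g^{-1}y)$ depends only on $g\Lambda$. As in [3], averaging its matrix coefficients with an invariant mean, here on $G/\Lambda$, gives a $G$-invariant completion.

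Fix $F,\Psi,\eta$, and take the tree $T$ and subtrees $U_x$ supplied for $F$. Let $\Lambda_0=\langle\Psi\rangle$ and $X=\Lambda_0F$, a countable set. Since $\Lambda_0$ acts freely on $X$, we can choose points $o_x\in U_x$ with $o_{hx}=ho_x$ for all $h\in\Lambda_0$ and $x\in X$.

### 5.2. Damped evolutions

Let $A(t)\ge0$, $0\le t\le\ell$, be a uniformly bounded, strongly measurable family of operators. Its *propagator* $W$ is the map $u(0)\mapsto u(\ell)$ for the equation $u'=-Au$. It is a contraction, given by the Dyson series. Reversing time replaces $W$ by $W^*$.

**Lemma 8.** *Let $A,\widetilde A$ be two such families. Suppose that $\pm(\widetilde A-A)\le\gamma A+b$, where $0\le\gamma\le\frac12$ and $b\ge0$ are constants. Then $\|W-\widetilde W\|\le\gamma+2b\ell$.*

*Proof.* For unit vectors $\xi,\zeta$, solve $u'=-Au$ with $u(0)=\xi$, and $z'=\widetilde Az$ with $z(\ell)=\zeta$. Differentiating $\|u\|^2$, $\|z\|^2$ and $\langle u,z\rangle$ gives
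$$\int_0^\ell\langle Au,u\rangle\le\tfrac12,\qquad\int_0^\ell\langle\widetilde Az,z\rangle\le\tfrac12,\qquad\langle(W-\widetilde W)\xi,\zeta\rangle=\int_0^\ell\langle(\widetilde A-A)u,z\rangle.$$
Put $R=\gamma A+b$. The hypothesis implies
$$|\langle(\widetilde A-A)u,z\rangle|\le\langle Ru,u\rangle^{1/2}\langle Rz,z\rangle^{1/2}.$$
It also implies $A\le2\widetilde A+2b$, so $R\le2\gamma\widetilde A+2b$. By Cauchy–Schwarz, the last integral has modulus at most
$$(\gamma/2+b\ell)^{1/2}(\gamma+2b\ell)^{1/2}\le\gamma+2b\ell.\qquad∎$$

Fix a model $(V_z)_{z\in X}$. For $Y\subset T$, let $P(Y)$ be the projection onto $E(\{z\in X:Y\subset U_z\})$. Enlarging $Y$ decreases $P(Y)$.

Write $B(t,r)$ for the open ball in $T$. The map $(t,r)\mapsto P(B(t,r))$ is strongly measurable. To see this, note that $B(t,r)\subset U_z$ is the closed condition $d(t,T\setminus U_z)\ge r$. Exhausting $X$ by finite sets then exhibits the map as a pointwise strong limit of simple Borel functions.

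For parameters $\varepsilon,\beta>0$ and a continuous positive *cutoff* function $c$, put
$$w(r)=\varepsilon r^{-2-\beta},\qquad A_c(t)=\int_{c(t)}^\infty\bigl(1-P(B(t,r))\bigr)\,w(r)\,dr.$$
Let $W_c(q,p)$ be the propagator of $A_c$ along the segment from $p$ to $q$, parametrized by arclength. Here $c$ need only be defined on that segment.

**Lemma 9.** *Fix $\varepsilon,\beta$ and $x,y\in X$. There is a function $\omega$, with $\omega(\rho)\to0$ as $\rho\to0$, that has the following property. If*
$$V_x^*W_c(o_x,o_y)V_y$$
*is computed using any two models on $X$ and any two cutoffs bounded by $\rho$, the results differ in norm by at most $\omega(\rho)$.*

*Proof.* If $o_x=o_y$, the operator is $k(x,y)$. Otherwise identify $[o_y,o_x]$ with $[0,\ell]$, and assume $\rho\le\ell$.

Take a Poisson process on $\{(t,r):0\le t\le\ell,\ r\ge c(t)\}$ with intensity $w(r)\,dr\,dt$, which has finite total mass. List its points $(t_i,r_i)$ with $t_1<\dots<t_n$, and put $P_i=P(B(t_i,r_i))$. Factoring the scalar part of $A_c$ out of the Dyson series gives
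$$W_c(o_x,o_y)=\mathbb E\,[P_n\cdots P_1].\tag{5.3}$$

Divide $[0,\ell]$ into $\lceil\ell/\rho\rceil$ equal pieces, whose lengths lie in $[\rho/2,\rho]$. Let $\Omega$ be the event that every piece contains some $t_i$ with $r_i\ge2\rho$. Then
$$\mathbb P(\Omega^c)\le\lceil\ell/\rho\rceil\exp\Bigl(-\frac\rho2\cdot\frac{\varepsilon(2\rho)^{-1-\beta}}{1+\beta}\Bigr)=:\tfrac12\omega(\rho),$$
and this tends to $0$ because $\beta>0$.

We claim that on $\Omega$ the contraction $V_x^*P_n\cdots P_1V_y$ depends only on $k$ and on the points with $r_i>\rho$. These points determine $\Omega$, and their law does not depend on $c$. So the claim and (5.3) prove the lemma.

Associate to $(t_i,r_i)$ the real interval $J_i=(t_i-r_i,t_i+r_i)$. If $J_i\subset J_j$, then $B(t_i,r_i)\subset B(t_j,r_j)$, and so
$$P_iP_j=P_jP_i=P_j.\tag{5.4}$$
Let $I_1,\dots,I_m$ be the inclusion-maximal intervals, ordered by their centres. Their left endpoints increase, and so do their right endpoints. On $\Omega$ they cover $[0,\ell]$. They all have radius greater than $\rho$, since any interval of radius at most $\rho$ lies in one of radius at least $2\rho$ centred in the same piece.

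An interval centred before the centre of $I_1$ lies in $I_1$. One centred after the centre of $I_m$ lies in $I_m$. One centred between the centres of $I_j$ and $I_{j+1}$ lies in at least one of these two. Among the latter, an interval not contained in $I_{j+1}$ precedes any interval not contained in $I_j$, because both of its endpoints are smaller. Thus (5.4) removes all the nonmaximal factors, and
$$P_n\cdots P_1=P_{D_m}\cdots P_{D_1}.$$
Here $D_j$ is the set of $z\in X$ such that $U_z$ contains the ball corresponding to $I_j$.

Put $D_0=\{y\}$ and $D_{m+1}=\{x\}$. Since the $I_j$ cover $[0,\ell]$, we have $0\in I_1$ and $\ell\in I_m$, and consecutive $I_j$ meet inside $[0,\ell]$. So for each $j$ the subtrees indexed by $D_j\cup D_{j+1}$ have a common point, and $D_j\cup D_{j+1}$ is a clique. Up to canonical identification, the spaces $E(D_j)$ and the maps $P_{D_{j+1}}:E(D_j)\to E(D_{j+1})$ are therefore determined by $k$. This proves the claim. ∎

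### 5.3. The kernel

For a constant cutoff $\delta>0$, define
$$K(x,y)=V_x^*W_\delta(o_x,o_y)V_y\qquad(x,y\in X),$$
and extend $K$ by zero to $G\times G$.

We check that $K\in\mathcal K$. We have $W_\delta(p,q)^*=W_\delta(q,p)$, and $W_\delta(p,q)=W_\delta(p,m)W_\delta(m,q)$ for $m\in[p,q]$. Any finite subset of $T$ spans a finite tree. On its vertices we construct isometries $Y_p$ with $Y_p^*Y_q=W_\delta(p,q)$, by adding one leaf at a time. For a new leaf $q$ attached at $m$, take
$$Y_q=Y_mW_\delta(m,q)\ \oplus\ \bigl(1-W_\delta(m,q)^*W_\delta(m,q)\bigr)^{1/2},$$
with the second term in a new summand. Thus $W_\delta$, and hence $K$, is a positive semidefinite kernel. Also $K(x,x)\le1$.

We choose $\beta$ first, then $\varepsilon$, and finally $\delta$. Put $\gamma=\eta/2$, and let $T_F$ be the union of the finitely many segments $[o_y,o_x]$, $x,y\in F$. Choose $\beta>0$ and $\kappa>1$ such that
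$$h'(t)^{-\beta}\kappa^{\pm(1+\beta)}\in[1-\gamma,1+\gamma]\qquad(h\in\Psi,\ t\in T_F).\tag{5.5}$$
Conformality of $h$ and $h^{-1}$ gives $r_0>0$ such that, for these $h$ and $t$, and all $0<s\le r_0$,
$$B(t,s/\kappa)\subset h^{-1}B\bigl(ht,h'(t)s\bigr)\subset B(t,\kappa s).\tag{5.6}$$

**Proof of (5.1).** Let $x,y\in F$ with $x^{-1}y\in S$. The subtrees $U_x$ and $U_y$ meet, so there is $p\in[o_y,o_x]\cap U_x\cap U_y$. The compact segment $[o_y,p]$ lies in the open set $U_y$. So there is $r_1>0$ with $B(t,r_1)\subset U_y$ for all $t\in[o_y,p]$.

For these $t$, the projection $P(B(t,r))$ fixes the range of $V_y$ whenever $r\le r_1$. Hence $\|A_\delta(t)V_y\|\le\varepsilon r_1^{-1-\beta}$. Variation of constants gives
$$\|W_\delta(p,o_y)V_y-V_y\|\le\varepsilon\,r_1^{-1-\beta}\,d(p,o_y).$$
The analogous estimate holds for $x$. Since
$$K(x,y)=\bigl(W_\delta(p,o_x)V_x\bigr)^*\,W_\delta(p,o_y)V_y,$$
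condition (5.1) holds for all small $\varepsilon$, uniformly in $\delta$.

**Proof of (5.2).** Fix $x,y\in F$ and $h\in\Psi$. Put $\ell=d(o_x,o_y)$ and $\lambda=h'(t)$ for $t\in[o_y,o_x]$. Below, $o(1)$ refers to the norm as $\delta\to0$, with $\varepsilon$ and $\beta$ fixed.

Because $k$ is invariant, $\widetilde V_z=V_{h^{-1}z}$ is another model on $X$. Its projection associated with a set $Y$ is $P(h^{-1}Y)$. By Lemma 9, computing $K(hx,hy)$ in this model changes it by $o(1)$. Parametrize $[ho_y,ho_x]$ by $t\mapsto ht$, which has speed $\lambda$. We obtain
$$K(hx,hy)=V_x^*\widetilde WV_y+o(1),$$
where $\widetilde W$ is the propagator along $[o_y,o_x]$ of
$$\begin{aligned}\widetilde A(t)&=\lambda\int_\delta^\infty\bigl(1-P(h^{-1}B(ht,r))\bigr)\,w(r)\,dr\\&=\lambda^{-\beta}\int_{\delta/\lambda}^\infty\bigl(1-P(h^{-1}B(ht,\lambda s))\bigr)\,w(s)\,ds.\end{aligned}$$
With the cutoff $c(t)=\delta/h'(t)$, Lemma 9 also gives
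$$K(x,y)=V_x^*W_c(o_x,o_y)V_y+o(1).$$

It remains to compare $\widetilde A$ with $A_c$. Fix $t$, and write $f(s)=1-P(B(t,s))$. Changing variables gives
$$\int_c^\infty f(\kappa s)w(s)\,ds=\kappa^{1+\beta}\int_{\kappa c}^\infty fw\ \le\ \kappa^{1+\beta}A_c,$$
$$\int_c^\infty f(s/\kappa)w(s)\,ds=\kappa^{-1-\beta}\int_{c/\kappa}^\infty fw\ \ge\ \kappa^{-1-\beta}A_c.$$
By (5.6), the projection $1-P(h^{-1}B(ht,\lambda s))$ lies between $f(s/\kappa)$ and $f(\kappa s)$ when $s\le r_0$. The range $s>r_0$ has total weight at most $\varepsilon r_0^{-1-\beta}$. Using (5.5), which also gives $\lambda^{-\beta}\le2$, we conclude that
$$(1-\gamma)A_c-b\le\widetilde A\le(1+\gamma)A_c+b,\qquad b=2\varepsilon r_0^{-1-\beta}.$$
Lemma 8 now gives
$$\|K(hx,hy)-K(x,y)\|\le\frac\eta2+4\varepsilon\ell r_0^{-1-\beta}+o(1).$$

Choose $\varepsilon$ so small that (5.1) holds and the middle term is at most $\eta/4$ for all $x,y\in F$. Then choose $\delta$ small. This gives (5.2) and proves Theorem 3. ∎

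## 6. Proofs of the corollaries

**Proof of Corollary 4.**

(a) By Theorem 2, it suffices to show that each $\operatorname{Sep}(x,y)$ is finite. Suppose one is infinite. Let $Z$ be a finite set contained in infinitely many of its members, starting with $Z=\emptyset$. Some member contains $Z$ properly, so by minimality there is an $x$–$y$ path avoiding $Z$. Some vertex of this path lies in infinitely many of the members containing $Z$. Add it to $Z$ and repeat. By (S1), this produces an infinite clique, a contradiction.

(b), (c) Apply Theorem 3 with $\Lambda=G$. Take $U_x=B(xo,R/2)$ in case (b), and $U_x=xI$ in case (c).

(d) The subgroup $\Lambda=\ker q$ is co-amenable. Given $F$, represent the finite chordal graph on $q(F)$ by open subtrees $U'_a$ of a tree. Let $\Lambda$ act trivially, put $U_x=U'_{q(x)}$, and apply Theorem 3. ∎

**Example.** The universal cover of $SL_2(\mathbb R)$ acts smoothly on the universal cover $\mathbb R$ of the projective line, commuting with $t\mapsto t+1$. Taking $I=(0,1)$ in (c) shows that
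$$S=\{g:|g(0)|<1\}$$
has the extension property. Here the group is not amenable, and distant vertices have continuum many minimal separators. Since $S$ is a neighbourhood of $e$ in the Lie topology, every extension of a weakly continuous $\phi$ is automatically weakly continuous.

**Proof of Corollary 5.** Every clique has a left translate inside $S$. So (1)⇔(2) follows from Theorem 1 and Corollary 4(a).

For (3) we use the standard duality between extensions and sums of squares, which goes back to Rudin; see [2, 9]. Let $\mathcal Q_n$ be the cone of finite sums described in (3). Left translation of $a$ does not change $a^*a$. So $\mathcal Q_n$ is the linear image of a finite product of cones of positive semidefinite Gram matrices, one for each clique contained in $S$. The traces of these matrices add up to $\operatorname{tr}f_e$, so $\mathcal Q_n$ is closed.

Every linear functional on the elements $f=\sum_{s\in S}f_s\,s$ has the form
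$$L_\phi(f)=\sum_{s,i,j}(f_s)_{ij}\,\phi(s)_{ij}$$
for some $\phi:S\to M_n$. It is nonnegative on $\mathcal Q_n$ exactly when $\phi$ is positive definite.

Assume (2), and let $\phi$ be positive definite. Then $\phi(s)=V^*\pi(s)V$ for some unitary representation $\pi$ of $G$. With $\zeta=\sum_je_j\otimes Ve_j$ we have
$$L_\phi(f)=\langle(\mathrm{id}\otimes\pi)(f)\zeta,\zeta\rangle.$$
This is nonnegative for every $f$ as in (3). By Hahn–Banach separation, $f\in\mathcal Q_n$.

Assume (3), and let $\phi:S\to M_n$ be positive definite. Then $L_\phi$ is a positive functional on a unital self-adjoint subspace of $M_n(C^*(G))$. It extends to a positive functional $L$ on the whole algebra, and $\Phi(g)_{ij}=L(E_{ij}\otimes g)$ defines a positive definite extension of $\phi$. Theorem 1 now gives (1).

Finally, a finitely generated group has a chordal Cayley graph with respect to some finite generating set if and only if it is virtually free [1]; see also [4]. This gives the last assertion. ∎
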